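\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\def\F{{\mathbb F}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\DeclareMathOperator{\ex}{ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Symmetric multilinear forms, maximal monomials\\ and the Erd\H{o}s box problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use a generic symmetric multilinear form to prove that
$\ex(n, K^{(r)}_{2,\dots,2}) \geq (c_r - o(1))\, n^{r - 1/d}/r!$,
where $d = \lceil (2^r-1)/r \rceil$ and $c_r \geq 1$, with $c_r > 1$ unless $r$ divides $2^r - 2$.
For every $r \geq 5$ this exceeds the best previous lower bound, due to Conlon, Pohoata and Zakharov, by a factor of at least $r^{r-1/d}/r!$.
The gain over their bound is in the leading constant only.
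We also show that Gordeev's Nullstellensatz method, so far known to give the exponent $r - 1/r$, reaches the exponent $r - O(r^{3/2}2^{-r})$.
\end{abstract}

\section{Introduction}

\subsection{The Erd\H{o}s box problem}

A \textit{box} in an $r$-uniform hypergraph is a copy of $K^{(r)}_{2,\dots,2}$, that is, a collection of $r$ disjoint pairs of vertices all $2^r$ of whose transversals are edges.
We write $\ex(n, K^{(r)}_{2,\dots,2})$ for the largest size of a box-free $r$-uniform hypergraph with $n$ vertices.
Throughout, $r \geq 2$ is fixed and $[r] = \{1, \dots, r\}$.
Erd\H{o}s~\cite{Erdos} proved that
\begin{equation}\label{eq:Erdos}
\ex(n, K^{(r)}_{2,\dots,2}) = O\left( n^{r - 1/2^{r-1}} \right).
\end{equation}
For $r = 2$ the answer is $(\frac12 + o(1))\, n^{3/2}$, by Erd\H{o}s, R\'enyi and S\'os~\cite{ERS} and Brown~\cite{Brown}.

Gordeev~\cite{Gordeev} gave a short algebraic proof of the lower bound $\Omega(n^{r - 1/r})$, whose case $r = 3$ is due to Katz, Krop and Maggioni~\cite{KKM}.
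Menezes has since shown that~\eqref{eq:Erdos} is tight for $r = 3$~\cite{Men3}, and has obtained $\Omega(n^{19/5})$ for $r = 4$~\cite{Men4}.
For $r \geq 5$ the record belongs to Conlon, Pohoata and Zakharov~\cite{CPZ}, who refined a method of Gunderson, R\"odl and Sidorenko~\cite{GRS}.
Their hypergraphs are $r$-partite, and keeping track of the constant in their proof gives
\begin{equation}\label{eq:CPZ}
\ex(n, K^{(r)}_{2,\dots,2}) \geq (1 - o(1)) \left( \frac{n}{r} \right)^{r - 1/d},
\qquad d = \left\lceil \frac{2^r - 1}{r} \right\rceil .
\end{equation}

Our main result, Theorem~\ref{thm:main}, is the bound
\begin{equation}\label{eq:main}
\ex(n, K^{(r)}_{2,\dots,2}) \geq (c_r - o(1))\, \frac{n^{r - 1/d}}{r!}
\end{equation}
with an explicit $c_r \geq 1$.
It is sharp for $r = 2$, and to our knowledge it is the best lower bound for every $r \geq 5$.
The ratio of~\eqref{eq:main} to~\eqref{eq:CPZ} is more than $20$ for $r = 5$ and grows exponentially with $r$.
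We stress that we have not been able to improve the exponent in~\eqref{eq:CPZ}, and that for $r = 3, 4$ the bounds of Menezes are stronger than~\eqref{eq:main}.

\subsection{Polynomials with a maximal monomial}

A monomial occurring in a polynomial $f$ is called \textit{maximal} if no other monomial occurring in $f$ is a multiple of it.
Gordeev's proof rests on the following case of Laso\'n's extension of the Combinatorial Nullstellensatz (see Theorem 2 in~\cite{Lason}).

\begin{theorem}[Laso\'n, 2010]\label{thm:Lason}
Let $\F$ be a field.
If $x_1 \cdots x_r$ is a maximal monomial of $f \in \F[x_1, \dots, x_r]$, then the zero set of $f$ contains no product of $r$ two-element sets.
\end{theorem}

By~\eqref{eq:Erdos}, such a polynomial has $O(n^{r - 1/2^{r-1}})$ zeros on an $n \times \dots \times n$ grid; see~\cite{Gordeev} and Section 8 of Rote's paper~\cite{Rote}.
The example in~\cite{Gordeev} has about $n^{r - 1/r}$ zeros, which leaves an exponential gap between the denominators $r$ and $2^{r-1}$.
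In Theorem~\ref{thm:zeros} we reduce this gap to a factor $O(r^{3/2})$.

\section{The framework}\label{sec:framework}

Let $d$ be as in~\eqref{eq:CPZ}, and put
\[
k = 2^r - 1 - r(d - 1), \qquad \text{so that } 1 \leq k \leq r.
\]
Since $2^r - 1 > r(r-1)$, we also have $d \geq r$.

Given a field $\F$, let $V$ be the space of linear forms in $\F[z_0, \dots, z_d]$, and let $V_0 = \langle z_1, \dots, z_d \rangle$.
Let $\mathcal T$ be the space of linear functionals on the homogeneous polynomials of degree $r$ in $z_0, \dots, z_d$.
Each $T \in \mathcal T$ defines a symmetric multilinear form $(x_1, \dots, x_r) \mapsto T(x_1 \cdots x_r)$ on $V$.
We call $T$ \textit{integral} if it is specified by integer values on the monomials.
An integral functional can be read over any field.

For $x, u \in V^r$ and $S \subseteq [r]$ write
\[
\pi_S(x, u) = \prod_{i \in S} u_i \prod_{i \notin S} x_i .
\]
Call $u$ \textit{admissible} if all $u_i$ are non-zero and at most $k - 1$ of them lie outside $V_0$.
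Call $x$ \textit{$T$-rigid} if no admissible $u$ satisfies
\begin{equation}\label{eq:system}
T(\pi_S(x, u)) = 0 \qquad \text{for all non-empty } S \subseteq [r].
\end{equation}
Rigidity does not depend on the order of $x_1, \dots, x_r$.

For $X \subseteq V$ and $c \in \F$, let $H(T, c; X)$ be the hypergraph on $X$ whose edges are the $T$-rigid $r$-sets $\{x_1, \dots, x_r\}$ which have at most $k - 1$ elements outside $V_0$ and satisfy $T(x_1 \cdots x_r) = c$.

\begin{lemma}\label{lm:free}
The hypergraph $H(T, c; X)$ is box-free.
\end{lemma}
\begin{proof}
Suppose that the pairs $\{x_i, x_i'\}$ form a box, and put $u_i = x_i' - x_i$.
At most $k - 1$ of these pairs fail to lie in $V_0$, since otherwise some transversal has at least $k$ elements outside $V_0$.
Hence $u$ is admissible.
For non-empty $S$, expanding the product gives
\[
T(\pi_S(x, u)) = \sum_{J \subseteq S} (-1)^{|S \setminus J|}\, T\Big( \prod_{i \in J} x_i' \prod_{i \notin J} x_i \Big)
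= c \sum_{J \subseteq S} (-1)^{|S \setminus J|} = 0,
\]
which contradicts the rigidity of $x$.
\end{proof}

We therefore need a functional for which almost all tuples are rigid.
The system~\eqref{eq:system} is homogeneous in each $u_i$, so only the directions of the $u_i$ matter.
This saving of $r$ parameters is the key idea of~\cite{CPZ}.
For the unrestricted multilinear forms used there, the $2^r - 1$ equations are linearly independent conditions on the form as soon as no $u_i$ is proportional to $x_i$.
For symmetric forms this is false, and we use the following substitute.

\begin{lemma}\label{lm:independent}
Let $x_1, \dots, x_r, u_1, \dots, u_r$ be linear forms in a polynomial ring over a field.
Suppose that $x_1, \dots, x_r$ are linearly independent and that $u_i \notin \langle x_1, \dots, x_i \rangle$ for every $i$.
Then the $2^r$ products $\pi_S(x, u)$ are linearly independent.
\end{lemma}
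\begin{proof}
We use induction on the number $r$ of factors, the case of no factors being trivial.
Write a linear relation as $u_1 A + x_1 B = 0$, where $A$ and $B$ are linear combinations of the analogous products over the indices $2, \dots, r$.
The quotient of our ring by $x_1$ is again a polynomial ring.
In it the image of $u_1$ is non-zero, and the images of $x_2, \dots, x_r, u_2, \dots, u_r$ satisfy the hypothesis of the lemma.
So the image of $A$ is zero, and by induction all coefficients of the combination $A$ vanish.
Then $B = 0$, and passing to the quotient once more shows that all coefficients of $B$ vanish as well.
\end{proof}

The next proof uses two standard facts about complex varieties (see Chapter 1 of~\cite{Shaf}).
First, the projection along a projective variety sends closed sets to closed sets.
Second, a quasi-projective set which maps to a set of dimension at most $a$ with fibres of dimension at most $b$ has dimension at most $a + b$.

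\begin{lemma}\label{lm:generic}
Let $\F = \C$, and let $x_1, \dots, x_r \in V$ be linearly independent.
Then $x$ is $T$-rigid for all $T$ outside a proper Zariski closed subset of $\mathcal T$.
\end{lemma}
\begin{proof}
For non-empty $B \subseteq [r]$ let $W_B = \langle x_i : i \in B \rangle$.
Say that $u$ is \textit{trapped by $B$} if $u_i \in W_B$ for all $i \in B$.
We treat trapped and untrapped solutions of~\eqref{eq:system} separately.

\smallskip
\textit{Trapped solutions.}
Let $\mathcal T_B$ be the set of those $T$ for which there are non-zero $u_i \in W_B$, $i \in B$, with $T(\pi_S(x, u)) = 0$ for all non-empty $S \subseteq B$.
It is the projection of a closed subset of $\mathcal T \times \PP(W_B)^{|B|}$, so it is closed.

To see that it is proper, extend $x_1, \dots, x_r$ to a basis of $V$.
Let $T_0$ extract the coefficient of $x_1 \cdots x_r$ from a polynomial written in this basis.
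If $u_i = \sum_{j \in B} a_{ij} x_j$ for $i \in B$, then for $S \subseteq B$ the value $T_0(\pi_S(x, u))$ is the permanent of $(a_{ij})_{i, j \in S}$.
Consider the directed graph on $B$, with loops allowed, which has an arc $i \to j$ whenever $a_{ij} \neq 0$.
If all $u_i$ are non-zero, then every vertex has an outgoing arc, so there is a directed cycle.
Let $S$ be the vertex set of a shortest one.
There are no other arcs inside $S$, as any such arc would create a shorter cycle.
So the permanent is the product of the entries along the cycle, which is non-zero.
Thus $T_0 \notin \mathcal T_B$.

\smallskip
\textit{Untrapped solutions.}
Let $\mathcal U \subseteq \PP(V)^r$ consist of the admissible tuples, taken up to scaling of each entry, which are not trapped by any $B$.
This set is quasi-projective.
Since $\dim \PP(V_0) = d - 1$ and $\dim \PP(V) = d$,
\[
\dim \mathcal U \leq r(d - 1) + (k - 1) = 2^r - 2 .
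\]
Let $u \in \mathcal U$.
As $u$ is not trapped by $[r]$, we can renumber the indices so that $u_r \notin W_{[r]}$.
As it is not trapped by $[r-1]$, we can renumber the remaining ones so that $u_{r-1} \notin W_{[r-1]}$, and so on.
By Lemma~\ref{lm:independent}, the functionals satisfying~\eqref{eq:system} for this $u$ form a subspace of codimension $2^r - 1$.
Hence the pairs $(u, T) \in \mathcal U \times \mathcal T$ satisfying~\eqref{eq:system} form a set of dimension at most $\dim \mathcal T - 1$.
The closure $\mathcal T'$ of its projection to $\mathcal T$ is therefore proper.

\smallskip
The union of $\mathcal T'$ and the sets $\mathcal T_B$ is the required subset.
\end{proof}

Finally, we transfer rigidity from $\C$ to other fields.

\begin{lemma}\label{lm:transfer}
Let $T$ be integral, and let $x^*$ be a tuple with integer coordinates which is $T$-rigid over $\C$.
Then there is a polynomial $R$ with integer coefficients in the coordinates of $x$ such that $R(x^*) \neq 0$ and, over any field, every $x$ with $R(x) \neq 0$ is $T$-rigid.
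\end{lemma}
\begin{proof}
Fix $I \subseteq [r]$ with $|I| = k - 1$.
Let $u_i$ be a variable element of $V$ for $i \in I$, and of $V_0$ for $i \notin I$.
The polynomials $g_S = T(\pi_S(x, u))$ are homogeneous in each of the $r$ groups of variables $u_1, \dots, u_r$.
For $x = x^*$, every complex common zero of the $g_S$, $S \neq \varnothing$, has $u_i = 0$ for some $i$.
By Hilbert's Nullstellensatz, every product of $r$ variables, one from each group, has a power in the ideal which these polynomials generate.
So for some $e \geq 1$ this ideal contains all monomials of multidegree $(e, \dots, e)$.

Let $M(x)$ be the matrix whose rows are the coefficient vectors of all polynomials $\mu g_S$ of multidegree $(e, \dots, e)$, where $S \neq \varnothing$ and $\mu$ is a monomial in $u$.
Its entries are integer polynomials in $x$, and $M(x^*)$ has full column rank.
Let $R_I(x)$ be a maximal minor which is non-zero at $x^*$.
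If $R_I(x) \neq 0$ for a tuple $x$ over some field, then each monomial of multidegree $(e, \dots, e)$ is a linear combination of the $\mu g_S$.
In that case every common zero of the $g_S$ has some $u_i = 0$.
It remains to take $R = \prod_I R_I$.
\end{proof}

\section{Constructions}\label{sec:constructions}

\subsection{A dense box-free hypergraph}

\begin{lemma}\label{lm:most}
There is an integral functional $T$, depending only on $r$, with the following property.
For every prime $p$, over $\F_p$, all but $O(p^{rd - 1})$ tuples in $\big( V_0 \cup (z_0 + V_0) \big)^r$ are $T$-rigid.
\end{lemma}
\begin{proof}
For $\xi \in \{0, 1\}^r$ let $x^\xi_i = \xi_i z_0 + z_i$, which is defined because $d \geq r$.
Each tuple $x^\xi$ is linearly independent.
Integral functionals are Zariski dense in $\mathcal T$, so Lemma~\ref{lm:generic} gives an integral $T$ for which all $2^r$ tuples $x^\xi$ are rigid over $\C$.

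Apply Lemma~\ref{lm:transfer} to $x^\xi$, and in the resulting polynomial set the $z_0$-coordinate of each $x_i$ equal to $\xi_i$.
We obtain a non-zero integer polynomial in $rd$ variables which does not depend on $p$.
For all but finitely many $p$ it remains non-zero modulo $p$, and then by the Schwartz--Zippel lemma it has $O(p^{rd - 1})$ zeros.
These zeros include all non-rigid tuples with $z_0$-coordinates $\xi$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $r \geq 2$, $d = \lceil (2^r - 1)/r \rceil$ and $k = 2^r - 1 - r(d - 1)$.
Then, as $n \to \infty$,
\[
\ex(n, K^{(r)}_{2,\dots,2}) \geq (c_r - o(1))\, \frac{n^{r - 1/d}}{r!},
\qquad \text{where} \quad
c_r = \max_{0 \leq \delta \leq 1}\; (1 + \delta)^{1/d - r} \sum_{j = 0}^{k - 1} \binom{r}{j} \delta^j .
\]
Moreover, $c_r \geq 1$, and $c_r > 1$ whenever $r$ does not divide $2^r - 2$.
\end{theorem}
\begin{proof}
Fix $\delta \in [0, 1]$ and put $\sigma(\delta) = \sum_{j < k} \binom{r}{j} \delta^j$.
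Let $p$ be the largest prime with $(1 + \delta) p^d \leq n$.
By the prime number theorem, $p^d = (1 - o(1))\, n/(1 + \delta)$.
Working over $\F_p$, choose any $Y \subseteq z_0 + V_0$ of size $\lfloor \delta p^d \rfloor$ and let $X = V_0 \cup Y$, so that $|X| \leq n$.

There are $(\sigma(\delta) - o(1))\, p^{rd}/r!$ subsets of $X$ of size $r$ with at most $k - 1$ elements in $Y$.
For the functional $T$ of Lemma~\ref{lm:most}, all but $O(p^{rd - 1})$ of them are rigid.
Each rigid one is an edge of $H(T, c; X)$ for some $c \in \F_p$.
So one of these $p$ hypergraphs has at least
\[
(\sigma(\delta) - o(1))\, \frac{p^{rd - 1}}{r!}
= \left( (1 + \delta)^{1/d - r} \sigma(\delta) - o(1) \right) \frac{n^{r - 1/d}}{r!}
\]
edges, and it is box-free by Lemma~\ref{lm:free}.

The function $(1 + \delta)^{1/d - r} \sigma(\delta)$ equals $1$ at $\delta = 0$.
If $k \geq 2$, its derivative there is $(1/d - r) + r = 1/d > 0$.
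Finally, $k \equiv 2^r - 1 \pmod r$, so $k = 1$ only if $r$ divides $2^r - 2$.
\end{proof}

\subsection{A polynomial with many zeros}

Put
\[
m = \left\lceil \frac{1}{r} \binom{r}{\lfloor r/2 \rfloor} \right\rceil, \qquad N = r(m - 1) + 1 \leq \binom{r}{\lfloor r/2 \rfloor},
\]
and choose distinct sets $S_1, \dots, S_N \subseteq [r]$ of size $\lfloor r/2 \rfloor$.
Let $p \geq N$ be a prime, and write $\F_{p^m} = \F_p(\alpha)$.
For $a \in \F_{p^m}$ let $P_a \in \F_p[t]$ be the polynomial of degree less than $m$ with $P_a(\alpha) = a$.
For $1 \leq j \leq N$ define $\ell_j(a) = P_a(j) \in \F_p$.
Like any function on a finite field, $\ell_j$ is represented by a polynomial over $\F_{p^m}$, which we also denote by $\ell_j$.

\begin{lemma}\label{lm:identity}
Let $c \in \F_p$, and define
\[
F_j = \prod_{i \in S_j} \ell_j(x_i), \qquad
G_j = \prod_{h \neq j} \frac{\alpha - h}{j - h} \cdot \prod_{i \notin S_j} \ell_j(x_i), \qquad
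f_c = x_1 \cdots x_r + \sum_{j \neq h} F_j G_h - c \sum_{h} G_h ,
\]
where $j$ and $h$ range over $1, \dots, N$.
Then $x_1 \cdots x_r$ is a maximal monomial of $f_c$, and $f_c$ vanishes at every point of $\F_{p^m}^r$ at which $F_1 + \dots + F_N = c$.
\end{lemma}
\begin{proof}
For $j \neq h$ the set $S_h \setminus S_j$ is non-empty, and $F_j G_h$ does not involve the variables indexed by it.
Likewise, $G_h$ does not involve the variables indexed by $S_h$.
So $x_1 \cdots x_r$ is the only monomial of $f_c$ containing all the variables, and hence it is maximal.

For $a_1, \dots, a_r \in \F_{p^m}$ the polynomial $P_{a_1} \cdots P_{a_r}$ has degree less than $N$.
Computing its value at $\alpha$ by Lagrange interpolation at the points $1, \dots, N$, we find that $x_1 \cdots x_r = \sum_j F_j G_j$ as functions on $\F_{p^m}^r$.
Therefore, as functions,
\[
f_c = \Big( \sum_j F_j - c \Big) \Big( \sum_h G_h \Big). \qedhere
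\]
\end{proof}

\begin{theorem}\label{thm:zeros}
Let $r \geq 2$ and $m = \big\lceil \frac{1}{r} \binom{r}{\lfloor r/2 \rfloor} \big\rceil$.
For every sufficiently large prime $p$ and $n = p^m$, there is a polynomial over $\F_n$ which has $x_1 \cdots x_r$ as a maximal monomial and has at least $n^{r - 1/m}$ zeros in $\F_n^r$.
\end{theorem}
\begin{proof}
The function $F_1 + \dots + F_N$ takes values in $\F_p$, so it takes some value $c$ at least $n^r/p = n^{r - 1/m}$ times.
Take the polynomial $f_c$ of Lemma~\ref{lm:identity}.
\end{proof}

\section{Concluding remarks}

For $r = 2$ the hypergraph of Theorem~\ref{thm:main} is an affine version of the polarity graph of~\cite{ERS, Brown}.
For general $r$ it is a symmetric version of the construction in~\cite{CPZ}.
The new ingredients are the treatment of dependent equations in Lemmas~\ref{lm:independent} and~\ref{lm:generic}, and the extra vertices $Y$, which use the $k - 1$ equations left over by the rounding in the definition of $d$.

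One can also enlarge the constant in~\eqref{eq:CPZ} by splitting the vertices into $h \geq r$ equal classes and placing $r$-partite constructions on $r$-sets of classes, no two of which share $r - 1$ classes.
There is room for at most $\frac1r \binom{h}{r-1}$ of them, so the outcome is smaller than~\eqref{eq:main} by a factor of at least $h^{1 - 1/d}$.

Theorem~\ref{thm:zeros} follows~\cite{Gordeev} in using a polynomial which, as a function, has a factor with values in the prime field.
The interpolation step is the classical multiplication scheme of Toom~\cite{Toom}.
We have $m > r$ for all $r \geq 8$, and $m = \Theta(2^r / r^{3/2})$.
By Theorem~\ref{thm:Lason}, the level sets of $F_1 + \dots + F_N$ form an explicit partition of $\F_{p^m}^r$ into $p$ box-free sets.
Still, $m$ is smaller than $d$ by a factor of order $\sqrt r$, and we do not know whether the Nullstellensatz method can reach the exponent $r - 1/d$.
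Whether that exponent can be exceeded for some $r \geq 5$ remains open.

\end{document}
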